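\documentclass[a4paper,12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}

\title{Generalized triangle singularities\\ with few generators or relations}
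\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hashimoto, Lee, and Ueda proved that each dimension contains only finitely many
generalized triangle singularities which are hypersurfaces.
We classify the hypersurfaces, and more generally the complete intersections,
in all dimensions at least $3$ by a closed arithmetic criterion,
and find their equations and the optimal bounds on their signatures.
The classification extends to all normal graded rings of dimension at least $4$
with smooth $\Proj$.
We also bound the signature for every embedding dimension,
optimally up to an additive constant.
\end{abstract}

\section{Introduction}

Let $n \ge 3$, and let $\bp=(p_1,\ldots,p_n)$ be positive integers such that
\begin{align}
 \nu := 1-\sum_{i=1}^n \frac{1}{p_i} > 0.
\end{align}
The ring
\begin{align}
 T=\bC[X_1,\ldots,X_n]/(X_1^{p_1}+\cdots+X_n^{p_n})
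\end{align}
is graded by the abelian group $L$ with generators $\vec X_i=\deg X_i$ and $\vec c$
and relations $p_i \vec X_i=\vec c$. Put
\begin{align}
 R(\bp)=\bigoplus_{k \ge 0} T_{k\vec\omega},
 \qquad \vec\omega=\vec c-\sum_{i=1}^n \vec X_i.
\end{align}
The $(n-1)$-dimensional singularity $\Spec R(\bp)$ is the
\emph{generalized triangle singularity} with \emph{signature} $\bp$.
We write $N=\lcm(p_1,\ldots,p_n)$.
For a positively graded $\bC$-algebra $R$ with irrelevant ideal $\fm=\fm_R$, we write
$\emb R=\dim_\bC \fm/\fm^2$ and $\codim R=\emb R-\dim R$.
We call $R$ a \emph{complete intersection}
if it is the quotient of a weighted polynomial ring by a homogeneous regular sequence,
and a \emph{hypersurface} if $\codim R=1$.

For $n=3$ one obtains the classical triangle singularities,
$14$ of which are hypersurfaces by Dolgachev \cite{Dol}.
Generators of such two-dimensional rings are studied further in \cite{Wag,OD,VZB}.
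The case $n \ge 4$ was introduced by Hashimoto, Lee, and Ueda.

\begin{theorem}[{\cite[Theorem 1.2]{HLU}}] \label{th:HLU}
For fixed $n \ge 4$, the set of signatures $\bp$ for which $R(\bp)$ is a hypersurface is finite.
\end{theorem}

They show that $\nu=1/N$ is necessary,
and give an algorithm which tests the solutions of this equation one at a time.
It yields $32$ signatures for $n=4$.
Finiteness theorems for quasi-smooth weighted hypersurfaces and complete intersections
are found in \cite{JK,Chen}, but $R(\bp)$ need not have an isolated singularity.
Landesman, Ruhm, and Zhang \cite{LRZ} bound the degrees of generators and relations
for a given $\bQ$-divisor on a projective space.

In this paper, we replace Theorem \ref{th:HLU} by a classification
which covers all complete intersections. Put
\begin{align}
 g_{ij}=\gcd(p_i,p_j), \qquad Q=\{ g_{ij} \mid i \ne j \} \setminus \{1\}.
\end{align}
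We say that $\bp$ is \emph{isosceles} if, for any distinct $i,j,k$,
at least two of $g_{ij}$, $g_{ik}$, $g_{jk}$ are equal.

\begin{theorem} \label{th:main}
Let $n \ge 4$. The ring $R(\bp)$ is a complete intersection if and only if
$\nu=1/N$ and $\bp$ is isosceles. In this case
\begin{align}
 \codim R(\bp)=
 \begin{cases}
  |Q| & \text{if $p_i \mid p_j$ for some $i \ne j$},\\
  |Q|+1 & \text{otherwise}.
 \end{cases}
\end{align}
In particular, $R(\bp)$ is a hypersurface if and only if
$\nu=1/N$ and $Q \subset \{p_i\}$ for some $i$.
\end{theorem}

The proof gives explicit equations (Remark \ref{rm:equations}).
For $n=4$ there are $64$ complete intersections up to the order of the $p_i$,
namely the $32$ hypersurfaces of \cite{HLU} and those in Table \ref{tb:ci}.

\begin{table}[t]
\[
\begin{array}{clllll}
\toprule
\text{Codim.} & \multicolumn{5}{c}{\text{Signatures}}\\
\midrule
2 & (2,3,8,27) & (2,3,8,28) & (2,3,8,32) & (2,3,9,20) & (2,3,9,27)\\
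  & (2,3,10,20) & (2,3,14,14) & (2,3,15,15) & (2,4,5,24) & (2,4,5,25)\\
  & (2,4,6,16) & (2,4,6,18) & (2,4,8,9) & (2,4,8,10) & (2,4,8,12)\\
  & (2,4,9,9) & (2,4,10,10) & (2,5,5,12) & (2,6,6,7) & (2,6,6,8)\\
  & (2,6,6,12) & (2,8,8,8) & (3,3,4,14) & (3,3,4,16) & (3,3,5,10)\\
  & (3,3,6,12) & (3,3,7,7) & (3,3,9,9) & (3,6,6,6) & (4,4,4,6)\\
\midrule
3 & (2,4,8,16) & (2,4,12,12) & & & \\
\bottomrule
\end{array}
\]
\caption{Complete intersections in dimension $3$ which are not hypersurfaces}
\label{tb:ci}
\end{table}

Theorem \ref{th:main} is a special case of a result on section rings.
Let $V$ be a smooth complex projective variety of dimension $d$, and let
\begin{align}
 D=D_0+\sum_{i=1}^n \frac{r_i}{p_i} D_i
\end{align}
be an ample $\bQ$-divisor.
Here $n \ge 0$ is arbitrary, $D_0$ is integral, $D_1,\ldots,D_n$ are distinct prime divisors,
$p_i \ge 2$, and $\gcd(r_i,p_i)=1$.
Nothing is assumed on the singularities of $\sum D_i$.
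We define $N$, $g_{ij}$, and $Q$ as before, and set
\begin{align}
 R(V,D)=\bigoplus_{k \ge 0} H^0(V,\lfloor kD \rfloor)\, t^k \subset \bC(V)[t].
\end{align}
By Demazure \cite{Dem}, every normal positively graded $\bC$-algebra of finite type
with $\Proj$ equal to $V$ is of this form, up to rescaling the grading. If
\begin{align} \label{eq:canonical}
 D=K_V+\sum_{i=1}^n \Bigl(1-\frac{1}{p_i}\Bigr) D_i,
\end{align}
we call $R(V,D)$ a \emph{canonical ring}, and we may take all $r_i$ to be $-1$.
Hyperplanes in general position in $\bP^d$ give the canonical rings of
the Geigle--Lenzing projective spaces of \cite{HIMO},
and $n=d+2$ such hyperplanes give $R(\bp)$.

\begin{theorem} \label{th:general}
Assume that $d \ge 3$, or that $d=2$ and $\Pic V \cong \bZ$.
Then $R(V,D)$ is a complete intersection if and only if the following conditions hold:
\begin{enumerate}
 \item[(1)] $\Pic V$ is generated by $ND$;
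 \item[(2)] $S=R(V,ND)$ is a complete intersection;
 \item[(3)] $r_i \equiv r_j \bmod g_{ij}$ for all $i \ne j$;
 \item[(4)] $\bp$ is isosceles.
\end{enumerate}
In this case, let $f_i \in S$ be an equation of $D_i$,
let $I=\{ i \mid p_i \nmid p_j \text{ for all } j \ne i\}$,
and let $\rho$ be the dimension of the span of $\{f_i\}_{i \in I}$ in $\fm_S/\fm_S^2$. Then
\begin{align} \label{eq:codim}
 \codim R(V,D)=\codim S+|Q|+|I|-\rho.
\end{align}
\end{theorem}

Finiteness holds in this generality, with optimal bounds.
They involve the Sylvester sequence $2,3,7,43,\ldots$,
defined by $s_1=2$ and $s_{j+1}=s_1\cdots s_j+1$.

\begin{theorem} \label{th:bound}
Let $V$ be as in Theorem \ref{th:general}.
If a canonical ring $R(V,D)$ is a complete intersection, then
\begin{align}
 n \le 2d+3, \qquad N \le s_{d+3}-1, \qquad p_i \le s_{d+1}^2 \quad \text{for all } i.
\end{align}
For every $d \ge 2$, each bound is attained by a hypersurface,
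and the last two are attained by generalized triangle singularities.
\end{theorem}

On projective space, one can also allow any embedding dimension.

\begin{theorem} \label{th:emb}
Let $d \ge 2$ and $u=s_{d+2}-1$.
If a canonical ring $R(\bP^d,D)$ has embedding dimension at most $e$, then
\begin{align}
 \sum_{i=1}^n \deg D_i \le (d!\,e)^{1/d}+2d+1, \qquad
 \max_i p_i < (d!\,u^{d-1}e)^{1/d}+(2d+2)u.
\end{align}
Conversely, there is a constant $C_d$ such that for every $e \ge d+2$,
some signature $\bp$ of length $d+2$ satisfies $\emb R(\bp) \le e$ and
$\max_i p_i \ge (d!\,u^{d-1}e)^{1/d}-C_d$.
\end{theorem}

Finally, the equation $\nu=1/N$ persists up to an embedding dimension which is quadratic in $n$.

\begin{theorem} \label{th:gap}
Let $n \ge 3$. If $\nu \ne 1/N$, then $\emb R(\bp) \ge \binom{n}{2}$.
For every odd $n$, equality holds for $\bp=(4,4,s_2,\ldots,s_{n-1})$, which has $\nu=2/N$.
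\end{theorem}

Since $\binom n2=n$ for $n=3$,
this explains why hypersurfaces with $\nu \ne 1/N$ occur only in Dolgachev's list.
We do not know the optimal bound for even $n$.

Several ingredients are borrowed.
Grothendieck's purity theorem was applied to complete intersection invariant rings
by Kac and Watanabe \cite{KW}.
Lemma \ref{lm:tensor} is in the spirit of Mori's description of graded factorial domains \cite{Mori}.
Lemmas \ref{lm:necessary} and \ref{lm:forest} work out, with direct proofs,
a case of Watanabe's classification of abelian quotient complete intersections \cite{W80}.
Lemma \ref{lm:egypt} is a variant of a theorem of Curtiss \cite{Cur},
proved by the method of Soundararajan \cite{Sou}.
The source of new generators used in Section \ref{sc:emb} is familiar for curves \cite{Wag,OD,VZB},
and the idea of counting generators by their supports in Section \ref{sc:gap} comes from \cite{HLU}.

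\section{Proofs of Theorems \ref{th:main} and \ref{th:general}}

Write $R=R(V,D)$, and regard $S$ as the subring $\bigoplus_k R_{Nk}$.
We use the following standard facts (see \cite[Section 2.3]{BH}).
A positively graded algebra is a complete intersection
if and only if its localization at the irrelevant ideal is, and then all its local rings are.
A local ring is a complete intersection if and only if its quotient by a given regular sequence is.
A tensor product over $\bC$ of two positively graded algebras is a complete intersection
if and only if both factors are, since minimal presentations of the factors
combine to a minimal presentation of the product.

\begin{lemma} \label{lm:pic}
Let $V$ be as in Theorem \ref{th:general}.
If $R$ is a complete intersection, then $ND$ generates $\Pic V$.
\end{lemma}

\begin{proof}
The ring $R$ is normal, and
the kernel of the pull-back $\Cl V \to \Cl R$ is generated by $ND$ \cite[Theorem 1.6]{W81}.
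A graded divisorial ideal which is principal at $\fm$ is principal by Nakayama's lemma.
As all divisors on $V$ are Cartier, we obtain an injection
\begin{align}
 \Pic V/\bZ\, ND \hookrightarrow \Pic U, \qquad U=\Spec R_\fm \setminus \{\fm\}.
\end{align}
The punctured spectrum of a complete intersection local ring of dimension at least $4$
has trivial Picard group \cite[XI, Th\'eor\`eme 3.13]{SGA2}.
This settles the case $d \ge 3$.

If $d=2$, the group on the left is finite, so it suffices to show that $\Pic U$ is torsion-free.
A line bundle $\cL$ of finite order $m$ defines a finite \'etale cover of $U$
with structure sheaf $\bigoplus_{j=0}^{m-1} \cL^{j}$.
For a complete intersection of dimension at least $3$, every finite \'etale cover of $U$ extends
to a finite \'etale cover of $\Spec R_\fm$ \cite[X, Th\'eor\`eme 3.4]{SGA2}.
Hence $\bigoplus_j \Gamma(U,\cL^j)$ is a free $R_\fm$-module.
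Its summands are free as well, so $\cL$ is trivial.
\end{proof}

Consider the lattice and the normal semigroup ring
\begin{align}
 \Lambda&=\{ a \in \bZ^n \mid \text{there is $k \in \bZ$ with $a_i \equiv kr_i \bmod p_i$ for all $i$}\},\\
 A&=\bC[X^a \mid a \in \Lambda \cap \bN^n] \subset \bC[X_1,\ldots,X_n].
\end{align}
The ring $A$ contains $Y_i=X_i^{p_i}$.
Let $a_i(k) \in \{0,\ldots,p_i-1\}$ be the residue of $kr_i$ modulo $p_i$.
Then $A$ is a free $\bC[Y_1,\ldots,Y_n]$-module with basis $X^{a(k)}$, $0 \le k<N$.

\begin{lemma} \label{lm:tensor}
If $ND$ generates $\Pic V$, then for a suitable positive grading on $A$
and suitable equations $f_i \in S$ of $D_i$, we have
\begin{align} \label{eq:tensor}
 R \cong (A \otimes_\bC S)/(Y_1-f_1,\ldots,Y_n-f_n),
\end{align}
and the $Y_i-f_i$ form a homogeneous regular sequence.
Hence $R$ is a complete intersection if and only if $A$ and $S$ are.
\end{lemma}

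\begin{proof}
For $F=\phi t^k$ with $\phi \in \bC(V)^\times$ and $k \in \bZ$, put $Z(F)=\dv \phi+kD$.
Then $F \in R$ if and only if $Z(F) \ge 0$, and $Z(F)$ is integral if and only if $N \mid k$.

For $a \in \Lambda$, the divisor $\sum (a_i/p_i)D_i-kD$ is integral for some $k$,
and is then linearly equivalent to a multiple of $ND$.
So there is a homogeneous $F_a$ with $Z(F_a)=\sum (a_i/p_i)D_i$.
By making this choice on a basis of $\Lambda$, we may assume $F_{a+b}=F_aF_b$.
We obtain a homomorphism $A \to R$, $X^a \mapsto F_a$, and we grade $A$ by $\deg X^a=\deg F_a$.
This grading is positive because $D$ is ample.
The image $f_i$ of $Y_i$ satisfies $Z(f_i)=D_i$, so it lies in $S$.

If $0 \ne F \in R_k$, then $Z(F_{a(k)})$ is the fractional part of $Z(F)$, so that $F/F_{a(k)} \in S$.
Moreover $\deg F_{a(k)} \equiv k \bmod N$.
Thus the $F_{a(k)}$ with $0 \le k<N$ form a basis of $R$ over $S$, which proves \eqref{eq:tensor}.
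The sequence $Y_i-f_i$ is regular in $S[Y_1,\ldots,Y_n]$,
and hence on the free module $A \otimes S$.
\end{proof}

If condition (3) of Theorem \ref{th:general} holds,
the Chinese remainder theorem gives an integer $r$ with $r \equiv r_i \bmod p_i$ for all $i$.
It is a unit modulo $N$. A second application of the Chinese remainder theorem then shows
\begin{align} \label{eq:Lambda}
 \Lambda=\{a \in \bZ^n \mid a_i \equiv a_j \bmod g_{ij} \text{ for all } i \ne j\}.
\end{align}

\begin{lemma} \label{lm:necessary}
If $A$ is a complete intersection, then conditions (3) and (4) hold.
\end{lemma}

\begin{proof}
The canonical module of $A$ is the ideal spanned by the $X^a$ with all $a_i>0$
\cite[Theorem 6.3.5]{BH}.
As $A$ is Gorenstein, this ideal is generated by one monomial.
For each $i$ it contains a monomial with $a_i=1$, since $r_i$ is a unit modulo $p_i$.
So the generator is $X_1\cdots X_n$,
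and there is $k$ with $kr_i \equiv 1 \bmod p_i$ for all $i$. This implies (3).

Suppose that $g_{12},g_{13},g_{23}$ are distinct.
The projection of $\Lambda$ to the first three coordinates
is a split surjection onto the lattice attached to $(p_1,p_2,p_3)$.
Therefore $A[Y_4^{-1},\ldots,Y_n^{-1}]$ is a Laurent polynomial ring
over the ring attached to $(p_1,p_2,p_3)$, and we may assume $n=3$.

We first show $\emb A \ge 6$ by finding six indecomposable elements of $\Lambda \cap \bN^3$.
Any two of $g_{12},g_{13},g_{23}$ have greatest common divisor $g=\gcd(p_1,p_2,p_3)$,
and at most one of the three equals $g$.
After renumbering, neither of $g_{12}$ and $g_{13}$ divides the other.
Each coordinate axis carries one indecomposable element.
By \eqref{eq:Lambda}, no unit vector lies in $\Lambda$, so $(1,1,1)$ is a fourth.
Since $g \mid g_{13}$, there is $b \ge 0$ with
$b \equiv g_{13} \bmod g_{12}$ and $b \equiv 0 \bmod g_{23}$.
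Then $(g_{13},b,0) \in \Lambda$ but $(g_{13},0,0) \notin \Lambda$,
so some indecomposable element has support $\{1,2\}$.
By symmetry, another has support $\{1,3\}$.

On the other hand, let $\mathfrak n$ be the maximal ideal of the local ring of $A$ at the origin,
and let $\mathfrak q$ be a reduction of $\mathfrak n$ generated by three elements.
In a three-dimensional rational singularity such as this one,
the integral closure of $\mathfrak q^3$ lies in $\mathfrak q$ \cite[Theorem 2.1]{LT}.
Thus $\mathfrak n^3 \subset \mathfrak q$.
The quotient by $\mathfrak q$ is an Artinian complete intersection
$\bC[[z_1,\ldots,z_c]]/(h_1,\ldots,h_c)$,
where $h_i=\sum_j h_{ij}z_j$ and $h_{ij}(0)=0$.
Its socle is generated by $\det(h_{ij})$, so the $c$-th power of its maximal ideal is nonzero.
Hence $c \le 2$ and $\emb A \le c+3 \le 5$, a contradiction.
\end{proof}

Assume now that (3) and (4) hold. For $g \in Q$, put
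\begin{align}
 J_g=\{ i \mid g \text{ divides } p_i\}.
\end{align}
Then $|J_g| \ge 2$ and $\gcd(p_i \mid i \in J_g)=g$.
Two such sets $J_g$ and $J_h$ are nested or disjoint.
Otherwise, take $i \in J_g \cap J_h$, $j \in J_g \setminus J_h$, and $k \in J_h \setminus J_g$.
Of the two numbers $g$ and $h$, only $g$ divides $g_{ij}$,
only $h$ divides $g_{ik}$, and neither divides $g_{jk}$. This contradicts (4).

So the sets $J_g$ and the singletons $\{i\}$ form a forest $\cF$ under inclusion.
The children of $J_g$ partition it into at least two parts.
For $J \in \cF$, put $q_J=h$ if $J$ has parent $J_h$, and $q_J=1$ if $J$ has no parent.
Then $q_{J_g}$ is a proper divisor of $g$, and $q_i:=q_{\{i\}}$ divides $p_i$. Moreover
\begin{align} \label{eq:divides}
 g_{ik} \mid q_J \qquad \text{for } i \in J,\ k \notin J.
\end{align}
Indeed, if $h=g_{ik}>1$, then $J_h$ contains $J$ strictly, and hence contains the parent of $J$.
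For $n \ge 2$ it follows that
\begin{align} \label{eq:qi}
 q_i=\lcm(g_{ik} \mid k \ne i)=\max_{k \ne i} g_{ik}.
\end{align}
In particular, $q_i=p_i$ if and only if $i \notin I$; this also holds for $n=1$.

\begin{lemma} \label{lm:forest}
If (3) and (4) hold, then $A$ is minimally generated by the $n+|Q|$ monomials
$x_J=\prod_{i \in J} X_i^{q_J}$, $J \in \cF$, with the $|Q|$ defining relations
\begin{align} \label{eq:relations}
 x_{J_g}^{\,g/q_{J_g}}=\prod_{J \text{ a child of } J_g} x_J, \qquad g \in Q.
\end{align}
In particular, $A$ is a complete intersection.
\end{lemma}

\begin{proof}
We have $x_J \in A$ by \eqref{eq:Lambda} and \eqref{eq:divides}, and \eqref{eq:relations} clearly holds.
Let $1 \ne X^a \in A$, and let $J$ be maximal among the members of $\cF$ contained in the support of $a$.
If $J$ has a parent, the parent contains an index $k$ with $a_k=0$,
and then $q_J \mid g_{ik} \mid a_i$ for all $i \in J$.
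Whether or not $J$ has a parent, we get $a_i \ge q_J$ for $i \in J$, that is, $X^a/x_J \in A$.
By induction, the $x_J$ generate $A$.

Applying \eqref{eq:relations} from the largest sets downwards,
we can reduce any monomial $\prod x_J^{b_J}$ to one with $b_{J_g}<g/q_{J_g}$ for all $g \in Q$.
Let $J^1 \supset \cdots \supset J^l=\{i\}$ be the members of $\cF$ containing $i$.
The exponent of $X_i$ in a reduced monomial is $\sum_j b_{J^j}q_{J^j}$,
where $q_{J^1}=1$ and $0 \le b_{J^j}<q_{J^{j+1}}/q_{J^j}$ for $j<l$.
This is a mixed radix expansion, so it determines its digits $b_{J^j}$.
Hence distinct reduced monomials are linearly independent in $A$,
and \eqref{eq:relations} generates all relations.
The generators are minimal because the relations have no linear terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
The criterion follows from Lemmas \ref{lm:pic}--\ref{lm:forest}.
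The class of $Y_i=x_{\{i\}}^{p_i/q_i}$ in $\fm_A/\fm_A^2$ vanishes for $i \in I$,
and the classes for $i \notin I$ are linearly independent.
So the $Y_i-f_i$ span a subspace of dimension $n-|I|+\rho$
in the cotangent space of $A \otimes S$, which has dimension $n+|Q|+\emb S$.
Since $\dim R=\dim S$, this gives \eqref{eq:codim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $B=\bC[Y_1,\ldots,Y_n]/(\sum Y_i)$ with $\deg Y_i=1$,
let $V=\Proj B \cong \bP^{n-2}$, and let $D_i=\{Y_i=0\}$.
Listing the monomials of degree $k\vec\omega$ gives
\begin{align} \label{eq:Rk}
 R(\bp)_k=X^{a(k)} B_{\ell(k)}, \qquad
 a_i(k)=p_i\Bigl\lceil \frac{k}{p_i} \Bigr\rceil-k, \qquad
 \ell(k)=k-\sum_{i=1}^n \Bigl\lceil \frac{k}{p_i} \Bigr\rceil.
\end{align}
Choose a hyperplane $H=\{y=0\}$, and put $t=y/(X_1\cdots X_n)$ and $D=H-\sum D_i/p_i$.
Then \eqref{eq:Rk} says that $R(\bp)=R(V,D)$.
The divisor $D$ has degree $\nu$, and is of the form \eqref{eq:canonical} with $K_V=H-\sum D_i$.

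Condition (1) of Theorem \ref{th:general} now reads $N\nu=1$.
It implies $S=B$, and hence (2). Condition (3) holds since $r_i=-1$.
Any $n-1$ of the $Y_i$ are linearly independent in $B$,
so $|I|-\rho$ is $1$ if $|I|=n$ and $0$ otherwise.
This gives the codimension.
It equals $1$ exactly when $Q=\emptyset$, or $|Q|=1$ and $p_i \mid p_j$ for some $i \ne j$.
The latter is equivalent to $Q=\{p_i\}$ for some $i$.
\end{proof}

\begin{remark} \label{rm:equations}
A complete intersection $R(\bp)$ with $n \ge 4$ is defined by \eqref{eq:relations}
together with $\sum_i x_i^{p_i/q_i}=0$, where $x_i=x_{\{i\}}$.
If $Q=\emptyset$, then $R(\bp)=T$.
If $Q=\{q\}$ and $p_n=q$, then eliminating $x_n$ and writing $w=x_{J_q}$ gives the hypersurface
\begin{align}
 w^q+\Bigl(\prod_{j \in J_q \setminus \{n\}} x_j\Bigr) \sum_{i=1}^{n-1} x_i^{p_i/q_i}=0.
\end{align}
\end{remark}

\section{Proof of Theorem \ref{th:bound}}

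Recall that $\sum_{i \le j} 1/s_i=1-1/(s_1\cdots s_j)$ and $s_{j+1}-1=s_j(s_j-1)$.

\begin{lemma} \label{lm:egypt}
Let $b \le c$ be integers with $c \ge 0$, and let $p_1,\ldots,p_m$ be positive integers.
If $\sum_{i=1}^m (1-1/p_i)-b$ is positive, then it is at least $1/(s_{c+2}-1)$.
\end{lemma}

\begin{proof}
This is clear for $b<0$, so let $b \ge 0$ and $p_1 \le \cdots \le p_m$.
The hypothesis says $\sum 1/p_i<k:=m-b$.
Let $t_1,t_2,\ldots$ be the sequence consisting of $k-1$ ones followed by $s_1,s_2,\ldots$.
We show by induction on $j \le m$ that
\begin{align} \label{eq:greedy}
 \sum_{i \le j} \frac{1}{p_i} \le \sum_{i \le j} \frac{1}{t_i}.
\end{align}
For $j=m$ the right hand side is $k-1/(s_{b+2}-1)$, so the lemma will follow.

The case $j<k$ is trivial. For $j \ge k$, the right hand side is $k-1/(t_1\cdots t_j)$,
and the left hand side is at most $k-1/(p_1\cdots p_j)$.
So we may assume $p_1\cdots p_j>t_1\cdots t_j$.
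Let $l \le j$ be the largest index with $p_l\cdots p_j \ge t_l\cdots t_j$.
By maximality, $p_l\cdots p_h \ge t_l\cdots t_h$ for all $l \le h \le j$.
As $1/p_i$ is non-increasing, summation by parts gives
\begin{align}
 \sum_{i=l}^j \Bigl(\frac{1}{t_i}-\frac{1}{p_i}\Bigr)
 \ge \sum_{i=l}^j \frac{1}{p_i} \log \frac{p_i}{t_i} \ge 0.
\end{align}
Adding \eqref{eq:greedy} for $l-1$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bound}]
We may assume $n \ge 1$.
By Theorem \ref{th:general}, we can write $K_V \sim -\iota ND$ and $D_i \sim \delta_i ND$
with integers $\iota$ and $\delta_i \ge 1$.
We have $\iota \le d+1$, since the index of a Fano manifold is at most $d+1$ \cite{KO}.
Repeat each $p_i$ exactly $\delta_i$ times, and rename the resulting list $p_1 \le \cdots \le p_m$.
It is still isosceles, its least common multiple is still $N$, and \eqref{eq:canonical} gives
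\begin{align} \label{eq:degree}
 \sum_{i=1}^m \Bigl(1-\frac{1}{p_i}\Bigr)-\iota=\frac{1}{N}.
\end{align}
Hence $m/2 \le d+1+1/2$, so that $n \le m \le 2d+3$.
Lemma \ref{lm:egypt} gives $N \le s_{d+3}-1$.

If $m=1$, then \eqref{eq:degree} forces $p_1=2$. Let $m \ge 2$, and put $v=s_{d+1}-1$ and
\begin{align}
 \nu'&=\frac1N+\frac{1}{p_m}=\sum_{i \le m-1}\Bigl(1-\frac{1}{p_i}\Bigr)-(\iota-1),\\
 \nu''&=\nu'+\frac{1}{p_{m-1}}=\sum_{i \le m-2}\Bigl(1-\frac{1}{p_i}\Bigr)-(\iota-2).
\end{align}
Lemma \ref{lm:egypt} shows $\nu' \ge 1/(v(v+1))$ and $\nu'' \ge 1/v$.
Let $N'=\lcm(p_1,\ldots,p_{m-1})$ and $q=\gcd(p_m,N')$.
By \eqref{eq:qi}, the number $q$ divides one of $p_1,\ldots,p_{m-1}$.
Since $N=N'p_m/q$ and $\nu'N'$ is a positive integer, we obtain
\begin{align} \label{eq:last}
 p_m=\frac{N'+q}{\nu'N'} \le \frac{1}{\nu'}+p_{m-1}.
\end{align}
If $p_{m-1} \le v+1$, this gives $p_m \le (v+1)^2$.
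Otherwise write $p_{m-1}=v+x$ with $x>1$.
From $1/v \le \nu'' \le 3/p_{m-1}$ we get $x \le 2v \le v^2$.
As $\nu' \ge 1/v-1/(v+x)$, the inequality \eqref{eq:last} yields
\begin{align}
 p_m \le \frac{v^2}{x}+x+2v \le v^2+1+2v=s_{d+1}^2.
\end{align}

For sharpness, $2d+3$ distinct hyperplanes in $\bP^d$ with all $p_i=2$
give a hypersurface by Theorem \ref{th:general}.
The signatures $(s_1,\ldots,s_{d+2})$ and $(s_1,\ldots,s_{d+1},s_{d+1}^2)$ satisfy $\nu=1/N$
with $N=s_{d+3}-1$ and $N=v(v+1)^2$ respectively.
They have $Q=\emptyset$ and $Q=\{s_{d+1}\}$, so both give hypersurfaces by Theorem \ref{th:main}.
\end{proof}

For $R(\bp)$ with $n=4$ and $p_1 \le \cdots \le p_4$, the equation $\nu=1/N$ implies
$0<1-\sum_{i<j}1/p_i \le (6-j)/p_j$, which bounds $p_1$, $p_2$, and $p_3$ in turn.
Then $p_4$ is given by the equality in \eqref{eq:last},
with $q$ running over the divisors of $p_1$, $p_2$, and $p_3$.
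Keeping the isosceles solutions of $\nu=1/N$ produces
the $32$ hypersurfaces and Table \ref{tb:ci}.

\section{Proof of Theorem \ref{th:emb}} \label{sc:emb}

Let $R=R(\bP^d,D)$ be a canonical ring, let $B$ be the homogeneous coordinate ring of $\bP^d$,
and let $f_i \in B$ be an equation of $D_i$, of degree $\delta_i$.
We identify $R_k$ with $B_{\ell(k)}$, where
\begin{align} \label{eq:ell}
 \ell(k)=\deg \lfloor kD \rfloor
 =\sum_{i=1}^n \delta_i \Bigl\lfloor k\Bigl(1-\frac{1}{p_i}\Bigr) \Bigr\rfloor-k(d+1).
\end{align}
The multiplication $R_{k'} \times R_{k''} \to R_{k'+k''}$ then becomes
\begin{align} \label{eq:mult}
 (F,G) \mapsto FG \prod_{i=1}^n f_i^{\epsilon_i}, \qquad
 \epsilon_i=\Bigl\lceil \frac{k'}{p_i} \Bigr\rceil+\Bigl\lceil \frac{k''}{p_i} \Bigr\rceil
 -\Bigl\lceil \frac{k'+k''}{p_i} \Bigr\rceil \in \{0,1\}.
\end{align}
Put $e_k=\dim (\fm/\fm^2)_k$, so that $\emb R=\sum_k e_k$.

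\begin{lemma} \label{lm:lower}
If $w=\lfloor p_i/u \rfloor-2d-2 \ge 0$ for some $i$, then $\emb R \ge u\binom{w+d}{d}$.
\end{lemma}

\begin{proof}
Let $1 \le k \le p_i$.
Every decomposition $k=k'+k''$ into positive integers has $\epsilon_i=1$,
so $(\fm^2)_k$ consists of multiples of $f_i$. If $\ell(k) \ge 0$, this gives
\begin{align} \label{eq:ek}
 e_k \ge \dim (B/f_iB)_{\ell(k)} \ge \binom{\ell(k)+d-1}{d-1}.
\end{align}
List the numbers $1-1/p_j$ with multiplicities $\delta_j$, and remove one copy of $1-1/p_i$.
The removed entry contributes $k-1$ to \eqref{eq:ell}.
The others have sum greater than $d$, because $D$ is ample.
A minimal sublist with sum greater than $d$ has at most $2d+1$ entries,
and its sum is at least $d+1/u$ by Lemma \ref{lm:egypt}. Therefore
\begin{align}
 \ell(k) \ge (k-1)+k\Bigl(d+\frac1u\Bigr)-(2d+1)-k(d+1)=\frac ku-2d-2.
\end{align}
For each $j=0,\ldots,w$, there are $u$ values of $k \le p_i$ with $\lceil k/u \rceil=j+2d+2$,
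and they satisfy $\ell(k) \ge j$. Summing \eqref{eq:ek} over these $k$ proves the lemma.
\end{proof}

\begin{lemma} \label{lm:upper}
For fixed $d$ and $p \to \infty$, we have
\begin{align}
 \emb R(s_1,\ldots,s_{d+1},p) \le \frac{p^d}{d!\,u^{d-1}}+O(p^{d-1}).
\end{align}
\end{lemma}

\begin{proof}
Here $n=d+2$, the $f_i$ are linear, and $u=s_1\cdots s_{d+1}$.
Let $k_0=2nu$ and $p \ge k_0$.
Then $\nu=1/u-1/p \ge 1/(2u)$ and $k\nu-n \le \ell(k) \le k/u$.
In particular, $\ell(k) \ge 0$ for $k \ge k_0$,
and the degrees $k<2k_0$ contribute $O(1)$ generators.

Suppose $k=k'+k''$ with $k',k'' \ge k_0$ and $u \mid k'$.
Then $\epsilon_i=0$ for $i<n$, so that $R_{k'}R_{k''}$ is $B_{\ell(k)}$ if $\epsilon_n=0$
and $f_nB_{\ell(k)-1}$ if $\epsilon_n=1$.
Taking $k'=k_0$, we obtain
\begin{align} \label{eq:ekupper}
 e_k \le \binom{\ell(k)+d-1}{d-1} \le \frac{(k/u+d)^{d-1}}{(d-1)!}
 \qquad \text{for } k \ge 2k_0.
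\end{align}
Thus the degrees $k \le p$ contribute at most $p^d/(d!\,u^{d-1})+O(p^{d-1})$.

Taking $k'=up$ shows $e_k=0$ for $k \ge up+k_0$.
If $k \ge p+k_0$ and $k=jp-r$ with $u \le r<p$,
then $k'=u\lfloor p/u \rfloor$ gives $\epsilon_n=0$, and again $e_k=0$.
So there are only $O(1)$ degrees $k>p$ with $e_k \ne 0$, and they are all $O(p)$.
By \eqref{eq:ekupper} they contribute $O(p^{d-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:emb}]
We use $\binom{l+d}{d} \ge (l+1)^d/d!$ for $l \ge 0$.
Since $R_1=0$, we have $e \ge \dim R_2$.
As $\ell(2)=\sum \delta_i-2d-2$, this gives the first inequality.
With $w$ as in Lemma \ref{lm:lower}, we have $w+1 \le (d!\,e/u)^{1/d}$,
which is trivially true also when $w<0$.
The second inequality follows because $p_i<(w+1)u+(2d+2)u$.

By Lemma \ref{lm:upper}, there is a constant $C$ such that
$\emb R(s_1,\ldots,s_{d+1},p) \le (p+C)^d/(d!\,u^{d-1})$ for all large $p$.
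For large $e$, take $p=\lfloor (d!\,u^{d-1}e)^{1/d}-C \rfloor$.
For the finitely many remaining $e \ge d+2$, take the hypersurface $R(s_1,\ldots,s_{d+2})$
and enlarge the constant.
\end{proof}

\section{Proof of Theorem \ref{th:gap}} \label{sc:gap}

Let $R=R(\bp)$, and assume that the positive integer $m=N\nu$ is at least $2$.
We use the description \eqref{eq:Rk}, which is valid for all $n \ge 3$.
Choose a set $\Xi$ of monomials in $X_1,\ldots,X_n$ which gives a basis of $\fm/\fm^2$.
It generates $R$.
The \emph{support} of a monomial is the set of indices of the variables occurring in it.

Put $N_i=\lcm(p_j \mid j \ne i)$.
By \eqref{eq:Rk}, the power $X_i^a$ lies in $R_k$ if and only if $N_i \mid k$ and $a=k\nu p_i$.
Hence, as observed in \cite[Section 2]{HLU}, the powers of $X_i$ in $R$ are the powers of $X_i^{c_i}$, where
\begin{align}
 c_i=\nu p_iN_i=m \gcd(p_i,N_i).
\end{align}
Renumber the variables so that $c_i<p_i$ holds exactly for $i \le h$, where $0 \le h \le n$.

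\begin{lemma} \label{lm:large}
At least $\binom{n-h}{2}$ elements of $\Xi$ have support in $\{h+1,\ldots,n\}$.
\end{lemma}

\begin{proof}
For $h<i<j$, choose a point $P_{ij} \in \Spec T$
whose nonzero coordinates are exactly $X_i$ and $X_j$.
Let $k=k_{ij}$ be the least positive integer such that $R_k$ does not vanish at $P_{ij}$.
It exists because $Y_i^m \in R_N$.
Evaluating the component of degree $k$ at $P_{ij}$
defines a linear form $\lambda_{ij}$ on $\fm$, which kills $\fm^2$ by the minimality of $k$.

We claim that $R_k$ contains a monomial with support exactly $\{i,j\}$.
We know that $\ell=\ell(k) \ge 0$ and that the support of $X^{a(k)}$ lies in $\{i,j\}$.
If this support is $\{i,j\}$, take $X^{a(k)}Y_i^\ell$.
If it is $\{i\}$, then $\ell \ge 1$ because $0<a_i(k)<p_i \le c_i$, and we take $X^{a(k)}Y_j^\ell$.
The case $\{j\}$ is symmetric.
If it is empty, then $N \mid k$ and $\ell=k\nu \ge 2$, and we take $Y_iY_j^{\ell-1}$.

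The form $\lambda_{ij}$ is nonzero on this monomial, and all the other forms vanish on it.
So the $\binom{n-h}{2}$ forms $\lambda_{ij}$ are linearly independent.
They all vanish on the elements of $\Xi$ whose support meets $\{1,\ldots,h\}$,
and the lemma follows.
\end{proof}

\begin{lemma} \label{lm:small}
For $i \le h$, at least $n-i$ elements of $\Xi$ have support with least element $i$.
\end{lemma}

\begin{proof}
Since $c_i<p_i$, the only monomial of degree $N_i\vec\omega$ is $X_i^{c_i}$.
It is therefore a product of elements of $\Xi$, so that $\{i\}$ occurs as a support in $\Xi$.

Let $E$ be the set of $j>i$ such that $\{i,j\}$ does not occur as a support.
We claim that $\{i,j,l\}$ occurs for any distinct $j,l \in E$.
Setting $X_i^{c_i}$ and all variables other than $X_i,X_j,X_l$ equal to zero gives a surjection
\begin{align}
 T \to W[X_i]/(X_i^{c_i}), \qquad W=\bC[X_j,X_l]/(X_j^{p_j}+X_l^{p_l}).
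\end{align}
If the claim fails, then $\Xi$, and hence $R$, is mapped into $W$.
Put $g=\gcd(p_i,N_i)$, so that $0<g<c_i$.
Choose a large multiple $k$ of $N_i$ with $k \equiv -g \bmod p_i$.
Then $X_i^gY_j^{\ell(k)}$ lies in $R_k$, and its image is not in $W$.
This contradiction proves the claim.

The number of supports with least element $i$ is thus at least
$1+(n-i-|E|)+\binom{|E|}{2} \ge n-i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gap}]
Lemmas \ref{lm:large} and \ref{lm:small} give
\begin{align}
 \emb R \ge \binom{n-h}{2}+\sum_{i=1}^h (n-i)=\binom n2.
\end{align}

Now let $n$ be odd and $\bp=(4,4,s_2,\ldots,s_{n-1})$.
Then $\nu=1/(s_n-1)$ and $N=2(s_n-1)$.
The order of $L/\bZ\vec\omega$ is the determinant of its relation matrix, which is $\nu p_1\cdots p_n=8$.
As $n$ and $p_3,\ldots,p_n$ are odd, the assignment
\begin{align}
 \vec X_1 \mapsto 1, \qquad \vec X_2 \mapsto -1, \qquad
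 \vec X_3,\ldots,\vec X_n,\vec c \mapsto 4
\end{align}
defines a surjection, and hence an isomorphism, $L/\bZ\vec\omega \to \bZ/8\bZ$.
So $R$ is generated by $X_1X_2$ and the quadratic monomials in $Y_1,Y_2,X_3,\ldots,X_n$.
Those involving $Y_2$ are redundant, since $Y_2=-Y_1-\sum_{j \ge 3}X_j^{p_j}$
is an odd polynomial in the other $n-1$ elements. So is
\begin{align}
 Y_1^2=-(X_1X_2)^4-\sum_{j \ge 3} (Y_1X_j)(X_j^2)^{(p_j-1)/2}.
\end{align}
This leaves $\binom n2$ generators.
\end{proof}

\end{document}
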